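\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\bar\kappa}
\newcommand{\mmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Affine lines on Danilov--Gizatullin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_d$ be the complement of an ample section of self-intersection $d$ in a complex Hirzebruch surface. We classify the closed curves isomorphic to $\A^1$ on these surfaces, completely for all but finitely many $d$, and up to curves of bounded degree for the remaining ones. Besides components of fibers of $\A^1$-fibrations and certain orbit closures, we find three explicit series of lines with complements of logarithmic general type: one for every $d\geq5$, a second one for $d=5$, and one for $d=4$.
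\end{abstract}
\maketitle

\section*{Introduction}

By a \emph{line} on a complex affine surface we mean a closed curve isomorphic to $\A^1$. Two lines are \emph{equivalent} if an automorphism of the surface maps one to the other. Abhyankar--Moh and Suzuki \cite{AM,Su} proved that every line in $\A^2$ is a fiber of an $\A^1$-fibration. Lines are also well understood on $\mathbb{Q}$-homology planes \cite{KK,Za}, for instance on the complement of a smooth plane conic \cite{DD}. Gurjar, Masuda, Miyanishi and Russell \cite{GMMR} showed that on a smooth Gizatullin surface of Picard rank zero every line lies in a fiber of an $\A^1$-fibration, and that this can fail in positive rank.

Apart from $\A^2$ and the complement of a conic, the smooth affine surfaces completed by a smooth rational curve are the Danilov--Gizatullin surfaces $S_d=\mathbb{F}_n\setminus B$, where $B$ is an ample section and $d=B^2\geq2$. They depend only on $d$ \cite{DG} and have Picard group $\Z$. Blanc and van Santen \cite{BvS} found families of inequivalent lines on the affine quadric $S_2$. Building on this, Dubouloz \cite{Du} produced on every $S_d$ infinite families of $\A^1$-fibrations over $\PP^1$. To our knowledge, the lines on $S_d$ have not been classified in the literature for any $d$. We first show that there are lines which are very far from coming from fibrations.

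\begin{thm}\label{A}
The lines $O_i\subset S_d$ $(d\geq5,\ i\geq0)$, $O_i'\subset S_5$ $(i\geq0)$ and $\Gamma_j\subset S_4$ $(j\geq1)$ of Examples \ref{exO} and \ref{exG} have complements of logarithmic general type. The members of each series are pairwise inequivalent.
\end{thm}

The main result says that, up to a bounded family, nothing else occurs.

\begin{thm}\label{B}
There is an absolute constant $d_0$ such that for every $d\geq2$, every line $C\subset S_d$ satisfies one of the following.

a) $C$ is a component of a fiber of an $\A^1$-fibration on $S_d$.

b) There is a line $L$ disjoint from $C$ such that $S_d\setminus L$ is an $\A^1$-fibered $\mathbb{Q}$-homology plane, on which $C$ is an orbit closure of a hyperbolic $\Gm$-action.

c) $C$ is equivalent to one of the lines $O_i$, $O_i'$, $\Gamma_j$.

d) $d\leq d_0$, and in suitable adapted coordinates (see \ref{adapted}), $C$ is parametrized by rational functions of degree at most $d_0$.
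\end{thm}

In cases a) and b) we have $\kb(S_d\setminus C)\leq1$. So for $d>d_0$ the classification is complete, and the $O_i$ are exactly the lines with complement of general type. Such lines exist in unbounded degree if and only if $d\geq4$. We do not compute $d_0$, and we do not determine the lines, if any, which satisfy only d).

The proof rests on the logarithmic Bogomolov--Miyaoka--Yau inequality, which is applied to embedding problems in \cite{Pa,KPR,DD}. For $S_d$ the inequality alone leaves infinitely many numerical types. We combine it with a degree reduction in the style of Jung, performed in one of a sequence of open $\mathbb{Q}$-homology planes $W_j\subset S_d$ chosen according to the slope of $C$ at infinity. The $W_j$ are algebraic counterparts of the Mori sequences of rational homology balls of \cite{HTU}. The lines $O_i$ and $O_i'$ are modeled on Orevkov's unicuspidal plane curves \cite{Or}. The role of Orevkov's birational twist (see also \cite{MS}) is played by a rank two cluster recurrence \cite{FZ}.

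Section 1 sets up the numerical invariants. Section 2 constructs the three series and proves Theorem \ref{A}. Section 3 proves Theorem \ref{B}.

\section{Preliminaries}

We work over $\C$ and put $S=S_d$ and $N=d-2$. Given a line $C$, we write $\ord$ for the order at its place at infinity, and $\deg=-\ord$.

\subsection{Standard lines}
We call a line \emph{standard} if it satisfies a) or b) of Theorem \ref{B}.

\begin{lem}\label{standard}
Let $C$ be a non-standard line. Then $\kb(S\setminus C)\geq0$. Moreover, $C$ meets every line $L$ which has nonzero class in $\mathrm{Pic}(S)$ and lies in a fiber of an $\A^1$-fibration.
\end{lem}

\begin{proof}
If $\kb(S\setminus C)=-\infty$, then $S\setminus C$ has an $\A^1$-fibration \cite{Mi}. Its general fibers are closed in $S$, since $S$ contains no complete curve. So it extends to $S$ and is constant on $C$.

Suppose that $C\subset W=S\setminus L$. The surface $W$ is affine, with Euler number $1$, finite $H_1$ and $\kb(W)=-\infty$. In particular it is a $\mathbb{Q}$-homology plane. By \cite[Theorem 1]{Za}, a line on such a surface with $\kb(W\setminus C)\geq0$ is an orbit closure of a hyperbolic $\Gm$-action.
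\end{proof}

\subsection{The basic inequality}
Langer's inequality \cite[Theorem 0.1]{La} states that $(K+\Delta)^2\leq3e_{\rm orb}$ for a projective log canonical surface pair such that a multiple of $K+\Delta$ is effective. Our pairs are locally toric with $\Delta$ reduced. Then $e_{\rm orb}$ is the Euler number of the complement of $\Delta$, a quotient singularity of order $r$ counting as $1/r$.

Let $(V,\Delta)$ be a projective locally toric pair with $V\setminus\Delta$ smooth of Euler number $2$. Let $C$ be the closure of a line in $V\setminus\Delta$, meeting $\Delta$ at a point $o$ where $V$ and $\Delta$ are smooth. Put
\[
e=C\cdot\Delta,\quad s=C^2,\quad \lambda=-(K+\Delta)\cdot C,\qquad Q=s-\lambda+1,\quad T=\lambda+4-(K+\Delta)^2 .
\]
Take local coordinates $(\xi,\zeta)$ at $o$ with $\Delta=\{\xi=0\}$. Let $p$ be $\ord\zeta$, or a smaller positive multiple of $e$. The \emph{blow-up of exponent $p$} is the weighted blow-up with weights proportional to $(e,p)$, its exceptional curve being added to $\Delta$. It yields a triple of the same kind, lowers $(K+\Delta)^2$ by $p/e$, and gives the new values
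\begin{equation}\label{step}
e_+=\gcd(e,p),\quad s_+=s-ep,\quad \lambda_+=\lambda-p,\quad Q_+=Q-(e-1)p,\quad T_+=T-\tfrac{e-1}{e}p .
\end{equation}
If $e\geq2$, one can choose $\zeta$ with $e\nmid\ord\zeta$. This order is the \emph{characteristic exponent}.

\begin{lem}\label{BMY}
We have $Q\geq e-1$, and $Q=0$ if $e=1$. If $\kb(V\setminus(\Delta\cup C))\geq0$, then
\[
T>0\quad\text{and}\quad Q<eT,
\]
and for the characteristic exponent we have $T_+<2(T-Q/e)$.
\end{lem}

\begin{proof}
Let $e=1$. Adjunction gives $Q=0$, so $\gamma=-s=1-\lambda$. If $\kb\geq0$, then $\gamma\geq1$ because $(K+\Delta+C)\cdot C=-1$. Contracting $C$ raises $(K+\Delta)^2$ by $(\gamma-1)^2/\gamma$, and Langer's inequality becomes $T\geq1/\gamma$. The general case follows by induction from \eqref{step}. The last assertion follows from $eT-Q=eT_+-Q_+>(e-e_+)T_+$.
\end{proof}

\subsection{Adapted coordinates}\label{adapted}
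Let $x:S\to\A^1$ be an $\A^1$-fibration. By \cite[\S3.1]{Du}, it is induced by the pencil of curves in $|B|$ having contact $d$ with $B$ at a point $q$, for some completion $(\mathbb{F}_n,B)$. Let $\tau:S\to\PP^1$ be the ruling, normalized so that $F=\{\tau=\infty\}$ is the fiber through $q$. After translating $x$, the surface $S$ is the union of two planes with coordinates $(x,\tau)$ and $(x',1/\tau)$, where
\[
x=f_0(1/\tau)+x'/\tau^{d}
\]
and $f_0$ is a polynomial of degree less than $d$ with a zero of order $m_F\geq1$ at $0$. We call $(x,\tau)$ \emph{adapted coordinates}. The degenerate fiber of $x$ is $F_0+m_FF$, where $F_0$ is the line $x=0$ of the first chart. By the implicit function theorem, $(x,\tau-r(x))$ is again adapted for every polynomial $r$.

For a line $C$ put
\[
P=\deg x,\quad \delta=\deg\tau,\quad u=C\cdot F,\quad v=C\cdot F_0=P-m_Fu,\quad P'=P+d\delta,\quad b=du-P,
\]
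the intersections being counted in $S$. Assume $P,\delta>0$. The closure of $C$ has class $(u+\delta)B-bF$. At $q$ it has contact $P'$ with $B$ and $\delta$ with $F$. Perform the corresponding weighted blow-up, with exceptional curve $E$, and then contract $B$, which now has square $-P/\delta$. We obtain a pair $(X,E)$ with $X\setminus E=S$ and
\begin{equation}\label{first}
\begin{gathered}
e=\gcd(P,\delta),\qquad s=\frac{PP'-b^2}{d}=P\delta+2Pu-du^2,\qquad \lambda=\frac{P+P'-Nb}{d}=P+\delta-Nu,\\
h:=(K+E)^2=\frac{\delta}{P}-\frac{\delta}{P'}+2-N=\frac1d\Big(\frac{(P+P')^2}{PP'}-N^2\Big).
\end{gathered}
\end{equation}
We call $\delta/P$ the \emph{slope} of $C$. If $G$ is another line, with invariants $P_0>0$, $\delta_0\geq0$, $P_0'$, $b_0$, then on $X$
\begin{equation}\label{mixed}
d\,(C\cdot G)=\max(PP_0',P'P_0)-bb_0 .
\end{equation}
This also holds for $\delta_0<0$, with $P_0'=P_0$. If the slopes differ, $G$ avoids the point $o=C\cap E$. A general fiber $\Phi$ of $x$ is nef, avoids $o$, and satisfies
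\begin{equation}\label{fiber}
(K+E)\cdot\Phi=-1-P/P',\qquad C\cdot\Phi=P.
\end{equation}

\begin{lem}\label{improved}
Let $(V,\Delta)$ be obtained from $(X,E)$ by blow-ups as in \eqref{step}. Suppose that its characteristic exponent $p$ is prime to $e$, that $P\geq4$, and that $\gamma=p+1-\lambda>4$. Then $(Q-1)/e<T-1+1/(ep)$.
\end{lem}

\begin{proof}
Blow up with exponent $p$, do not add the exceptional curve to the boundary, and contract $C$, which has square $-\gamma$. The new pair has $e_{\rm orb}=1/e+1/\gamma$. Its log canonical divisor has square
\[
(K+\Delta)^2-(p-1)^2/(ep)+(\gamma-2)^2/\gamma .
\]
If this is positive, the divisor is big, since it has degree greater than $-2+P(1-2/\gamma)>0$ on $\Phi$. So in all cases the square is at most $3e_{\rm orb}$. Now use $Q=(e-1)p$.
\end{proof}

\section{Lines with complement of general type}

\subsection{A sequence of open subsets}
Let $d\geq3$, and let $\Sigma\subset\A^5$ be defined by
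\[
y_{-1}y_1=w-y_0^N,\qquad y_{-2}y_0=1-wy_{-1}^N .
\]
Let $\Gm$ act on $(y_{-2},y_{-1},y_0,y_1,w)$ with weights $(1,1,-1,1-d,-N)$. Eliminating $w$ gives
\[
y_0(y_{-2}+y_{-1}^Ny_0^{N-1})+y_{-1}^{d-1}y_1=1 .
\]
So $\Sigma/\Gm=S$ by \cite[\S1.2]{Du}, with adapted coordinates $x=y_{-1}y_0$ and $\tau=y_{-2}/y_{-1}$. The curve $A=\{w=0\}$ is isomorphic to $\Gm$, and $U=S\setminus A$ is the quotient of $\tilde U=\{w=1\}$ by $\mmu_N$.

On $\tilde U$, the recurrence
\begin{equation}\label{rec}
y_{i-1}y_{i+1}=1-y_i^N\qquad(i\in\Z)
\end{equation}
defines regular functions, because $y_{i-1}y_{i+1}\equiv y_{i-1}^N\equiv1$ modulo $y_i$ implies $y_{i+1}^N\equiv1$. So shifts and reflections of the index are automorphisms of $\tilde U$. The weights of $y_0,y_1,y_2,y_3,\dots$ modulo $N$ are $-1,-1,1,1,\dots$, so the reflections $i\mapsto\pm1-i$ descend to $U$. Rescaling $y_0$ and $y_1$ by $N$-th roots of unity defines an action of $\mmu_N^2$ which extends to $S$.

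Put $n_{-1}=-1$, $n_0=1$ and $n_{j+1}=Nn_j-n_{j-1}$. Then
\[
n_1=d-1,\qquad n_{j-1}n_{j+1}=n_j^2-d,\qquad d\mid n_j+n_{j+1},\qquad \gcd(n_j,Nn_{j+1})=1.
\]
For $j\geq0$ (with $j\leq1$ if $d=3$) the homogeneous form of \eqref{rec} is $y_{j-1}y_{j+1}=w^{n_j}-y_j^N$, where $y_j$ has weight $-n_j$. By induction the $y_j$ are units along $\{w=0\}$, so they are regular on $\Sigma$. Put $G_j=\{y_j=0\}\subset S$. Thus $G_0=F_0$.

\begin{lem}\label{cluster}
a) For $j\geq1$, $G_j$ is a line with $(P,b,P')=(n_{j-1},n_j,n_{j+1})$.

b) With $n=n_j$, we have $W_j=S\setminus G_j\cong\{y_{j-1}y_{j+1}=w^n-1\}/\mmu_n$. Every non-standard line meets $G_j$.

c) The valuation $E$ of \ref{adapted} is toric for each of the tori $\{wy_jy_{j+1}\neq0\}\subset S$, $j\geq-1$.
\end{lem}

\begin{proof}
a) On $\{y_j=0,\ w=1\}$, $y_{j-1}$ is a root of unity and $y_{j-2}$ is a coordinate. The degrees $0,1,N,\dots$ of $y_{j-1},y_{j-2},\dots$ satisfy the same recurrence as the $n_j$. This gives the invariants.

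b) Set $y_j=1$. The remaining coordinates are regular functions of $(y_{j-1},y_{j+1},w)$. Where $w\neq0$ this follows from \eqref{rec}, and along $w=0$ they are all units. The function $y_{j+1}^n$ defines an $\A^1$-fibration on $S$ with $G_j$ in a fiber, so Lemma \ref{standard} applies.

c) Up to constants, all these tori have the invariant volume form $dx\wedge d\tau/(1-x\tau)$. This form has a pole along $E$, and only toric valuations are poles of an invariant volume form.
\end{proof}

We use c) as follows. If the curves bounding the torus avoid $o$, then a nontrivial character of degree zero on $C$ is regular at $o$ and restricts to a local coordinate on $E$.

For a line with $P,\delta>0$ in these coordinates, the relation $1-x\tau=wy_{-1}^N$ and \eqref{first} give
\begin{equation}\label{J}
\lambda=C\cdot A\geq0,\qquad Q=\lambda(P-1)+J+1,\qquad\text{where } J=Nuv-u^2-v^2 .
\end{equation}

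\subsection{The three series}

\begin{example}\label{exO}
Let $d\geq5$. Define polynomials $\psi_i(t)$ by \eqref{rec}, starting from $\psi_0=t$ and $\psi_1=1-t$. For $i\geq0$, let $O_i$ be the curve given by
\[
(y_1,y_0,y_{-1},y_{-2},w)=(\psi_{2i},\psi_{2i+1},\psi_{2i+2},\psi_{2i+3},1).
\]
For $d=5$, define $O_i'$ in the same way from $\psi_0=-\frac12(t^2-t+1)$ and $\psi_1=-\frac12(t^2+t+1)$.

These parametrizations are birational, since the line, respectively the conic, traced by $(\psi_0,\psi_1)$ is not $\mmu_N$-stable. We have $\lambda=0$ and $(J,e)=(N-2,N)$, respectively $(4,6)$. So $Q=e-1$. For a curve with singularities in $S$, the value of $Q$ reached at $e=1$ would be positive. By \eqref{step}, our curves are therefore lines, with characteristic exponent $1$.
\end{example}

\begin{example}\label{exG}
Let $d=4$, $j\geq1$ and $n=n_j=2j+1$. Write $[k]=1+t+\dots+t^{k-1}$, and let $\Gamma_j$ be given by
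\[
y_j=t,\qquad y_{j+1}=\sqrt{-1}\,[n+2],\qquad w=-[n+1].
\]
Then $y_{j-1}$ and $y_{j+2}$ are polynomials. So this is a morphism $\A^1\to S$ which meets $G_j$ once, transversally. The function $w'=wy_j-\sqrt{-1}\,y_{j+1}$ equals $1$ on it. The function $(1-y_j^{n+2}/w'^n)w'/y_{j+1}$ is regular on $W_j\setminus\{w'=0\}$ and restricts to $-\sqrt{-1}(1-t)$. Hence $\Gamma_j$ is a line. The recurrence gives
\[
\lambda=n,\qquad \delta=e=n^2-2,\qquad P=(n-1)e.
\]
The character $wy_j/y_{j+1}=\sqrt{-1}(1-1/[n+2])$ shows that the characteristic exponent is $n+1$, which is prime to $e$.
\end{example}

\begin{proof}[Proof of Theorem \ref{A}]
In each case one blow-up, of exponent $p=\lambda+1$, leads to $e=1$ and $C^2=-2$. The divisor $D=K+\Delta+\frac12C$ then has square $h-p/e+\frac12$.

For $\Gamma_j$ we have $h=\frac1{n-1}-\frac1{n+3}$, so $D^2>0$. For the other two series, $h=-N^2J/(PP')\geq-\frac16$, and $D^2>0$ except for $O_0\subset S_5$. For this line we use the coordinates $(x,\tau+x)$. Then $(P,\delta,e)=(3,2,1)$, and $D^2=1/78$ on $X$.

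In all cases $D\cdot\Phi>0$ by \eqref{fiber}. So $D$ is big and $\kb(S\setminus C)=2$. Finally, $C$ has class $-b$ in $\mathrm{Pic}(S)=\Z$, and $b>0$ increases strictly along each series.
\end{proof}

\subsection{Lines contained in $U$}

\begin{prop}\label{inU}
Let $d\geq5$, and let $C\subset U$ be a line of $S$ with $u>v$ and $J>0$. Then $C$ is equivalent to some $O_i$ or $O_i'$.
\end{prop}

\begin{proof}
Lift $C$ to $\tilde U$. As $J>0$, the degrees of the $y_i$ are positive and satisfy the linear recurrence. After applying the reflections $i\mapsto\pm1-i$, we may assume that $\deg y_0$ is minimal, that is, $v\leq u\leq(N-1)v$. It suffices to show that $(y_1,y_0)$ is then one of the two pairs $(\psi_0,\psi_1)$, up to $\mmu_N^2$ and reparametrization. Indeed both pairs are symmetric, so the original line is an even shift of one of them, and $u>v$ forces $i\geq0$.

Apply Lemma \ref{BMY} to $(X,E+A)$, for which $K+E+A\sim0$. We have $T=4$, $Q=J+1$ and $e=\gcd(P,Nu)$. For a blow-up of exponent $p\leq e$, write
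\[
J+2=pe+\varepsilon,\qquad \varepsilon=Q_++1-p .
\]
The inequality $T_+>0$ gives $p\leq4$. Then $Q_+<e_+T_+$ leaves three possibilities: $1-p\leq\varepsilon\leq0$; or $\varepsilon=2$ and $p\mid e$; or $\varepsilon=4$ and $p=e=2$.

The case $\varepsilon=2$ does not occur. After the blow-up, $C$ would have square $0$ and be disjoint from the strict transform of $E+A$, which is anticanonical. On a resolution, $C$ would thus be a cuspidal fiber of an elliptic fibration, and the anticanonical cycle would lie in a multiplicative fiber. The group $\mathrm{Pic}(U)$ is finite and only one boundary component is horizontal, so the Jacobian fibration would be extremal. But an extremal rational elliptic surface with a fiber of type II has no multiplicative fiber \cite{MP}.

Let $c=\gcd(u,v)$. A power of $y_{-1}^{v/c}/y_0^{u/c}$ is a local coordinate on $E$, and it gives an exponent $p\leq uv/c$.

\emph{Case $u=v$.} Here $p\leq c\leq e\leq(N-2)c$ and $J=(N-2)c^2$, so $\varepsilon\geq2$. The remaining value $\varepsilon=4$ would give $4(N-2)=6$.

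\emph{Case $v<u<(N-1)v$.} The positive number $Nv-u-v$ is divisible by $e$, so $J\geq v(u-v)+ue$. As $J+2\leq4e$ and $e\geq2$, we get $(u,v,e)=(2,1,3)$, $(3,1,4)$ or $(3,2,5)$. In the first two cases $p\leq u$ and $\varepsilon\leq0$ contradict the lower bound for $J$. In the third, $Q$ is a multiple of $4$ with $18\leq Q<20$.

\emph{Case $u=(N-1)v$.} Now $e=Nv$ and $\deg y_0=\deg y_1=v$. We use instead the local coordinate $y_1/y_0-\alpha$, where $\alpha\in\C^*$. Then $y_1-\alpha y_0$ has degree $v-p\geq0$, and
\[
Nv(v-p)=2v^2-2+\varepsilon,\qquad 1-p\leq\varepsilon\leq0,\quad p\leq4 .
\]
So $v$ divides $2-\varepsilon$. Hence $v=1$, or $(v,p,N)=(2,1,3)$, or $v\geq3$ and $p=v-1$. The case $v=1$ gives the first pair.

Otherwise take $t=y_1-\alpha y_0$ as parameter. By \eqref{rec}, $y_0$ and $y_1$ are proportional to $\prod(t-\zeta_i)$ and $\prod(t+\alpha\zeta_i')$, with $\zeta_i,\zeta_i'\in\mmu_N$. These two monic polynomials differ by a nonzero multiple of $t$. Their constant terms agree, so $|\alpha|=1$. For a monic polynomial with all roots on the unit circle, the coefficient of $t$ is determined by the constant term and the coefficient of $t^{v-1}$. This excludes $v\geq3$.

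For $v=2$, the roots are simple because $y_0\mid1-y_1^3$ and $y_1\mid1-y_0^3$. Using $\mmu_3^2$, we may assume that the $\zeta_i$, and also the $\zeta_i'$, are the two primitive cube roots of unity. Then $\alpha=1$, and we get the second pair.
\end{proof}

\section{Classification of lines}

Let $C$ be a non-standard line. Choose an $\A^1$-fibration $x:S\to\A^1$ for which $P$ is minimal. Then $P>0$, and $u,v\geq1$ by Lemma \ref{standard}. Subtract a polynomial in $x$ from $\tau$ so that $\delta$ is not a non-negative multiple of $P$. If $\delta<0$, the fibration $x'$ has degree at most $\max(P+d\delta,0)<P$, which is impossible. Hence
\[
\delta>0,\qquad P\nmid\delta,\qquad P\geq2e .
\]
If $P<2u$, then $m_F=1$. For $d=2$, the two rulings exchange the roles of $F$ and $F_0$ without changing $\delta$, so in that case we may assume $P\geq2u$. We call a family of such lines \emph{bounded} if $d$, $P$ and $\delta$ are bounded on it.

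\subsection{Small slopes}
Assume $P<2u$. Along $F$ we have $x\tau=R(x)+O(x^{N+1})$, where $\deg R\leq N$ and $R(0)\neq0$. Call the coordinates \emph{generic} if $\deg R=N$. In that case we can achieve $R=1-x^N$ by rescaling and subtracting from $\tau$ a polynomial of degree at most $N-2$. This identifies $S$ with $\Sigma/\Gm$, and it does not change $\delta$ if the slope exceeds $N-2$. If the slope exceeds $N-1$, we can and do make the coordinates generic. For $N\geq2$, let $\varphi\geq1$ be defined by $\varphi+1/\varphi=N$.

\begin{lem}\label{small}
Let $P<2u$ and $N\geq3$. Suppose that the slope is less than $N-2$, or that the coordinates are generic and $P'/P<\varphi^2$. Then, outside a bounded family, $C$ is equivalent to some $O_i$ or $O_i'$.
\end{lem}

\begin{proof}
Suppose first that the slope exceeds $N-2$. We have $\delta=\lambda+(N-1)u-v$ with $\lambda\geq0$, and the values $\lambda=0$, $u=\varphi v$ correspond to $P'=\varphi^2P$. So $1<u/v<\varphi$, that is, $J>0$. Since $h<0$, we have $0<\delta/P-(N-2)<1/d$. Hence $P\geq6e$ and $T<\lambda+4+\frac15$. By \eqref{J}, $Q<eT$ forces $\lambda=0$, and Proposition \ref{inU} applies.

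Now let $p=(N-2)P-\delta>0$. Let $a(t)$ be the polynomial of degree $u$ defining $C\cap F$, and let $R_0$ be $R$ without its term of degree $N$. On $C$, the polynomial $x\tau-R_0(x)$ is divisible by $a^N$ and has degree at most $(N-1)P$. It is nonzero, since $\tau\notin\C(x)$. So $\lambda_0=(N-1)v-u\geq0$. From \eqref{first},
\[
Q=(P-1)(v+2\lambda_0-p)-(v-1)(2v+1+\lambda_0),\qquad T=\lambda_0+4+\delta/P'-p(1-1/P).
\]
The inequality $Q<PT$ gives $v(u-v)+\lambda_0(u-1)<5P$. The left side is at least $(N-2)v^2$, while $P\leq Nv$ and $P<2u$. So $v$ and $\lambda_0$ are bounded. Since $T>0$ and $e\mid p$, so are $p$, $e$ and $Q$. The formula for $Q$ then bounds $P$, and with it $N$ and $\delta$, unless $v=1$ and $p=2\lambda_0+1$.

In that case we may assume $p\leq P$. Choose $R_1\neq0$ of degree at most $1$ such that $R_1R\equiv R_2$ modulo $x^{N+1}$ with $\deg R_2\leq N-1$. Then $x\tau R_1(x)-R_2(x)$ is a nonzero multiple of $a^{N+1}$ of degree at most $\delta+2P$. This gives $p\leq v+\lambda_0$, so $\lambda_0=0$. Thus $x\tau-R_0(x)$ is a nonzero constant times $a^N$. So the coordinates are generic and $C\subset U$, and Proposition \ref{inU} applies again.
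\end{proof}

\subsection{Reduction in the complement of a line}
To each line not covered by Lemma \ref{small} we attach a line $G$, with
\[
S\setminus G=\{yz=w^n-1\}/\mmu_n,
\]
together with integers $\alpha,\beta,\mu,\nu$.

If $P\geq2u$, take $G=F$, $n=\mu=1$, $\nu=-N$, $(y,z,w)=(\tau,x,1+x\tau)$ and $(\alpha,\beta)=(\delta,P)$.

If $P<2u$, take $G=G_j$, $n=n_j$ and $\nu=Nn$. Here $j=0$ if $P'/P>n_1^2$. Otherwise $j\geq1$ is chosen with
\[
(n_{j+1}/n_j)^2\leq P'/P\leq(n_j/n_{j-1})^2 .
\]
For $d=3$ this gives $j=1$, and for $d\geq4$ it is possible because $n_{j+1}/n_j$ decreases to $\varphi$. Put
\[
(\beta,\beta^*,\mu,\mu^*,y)=
\begin{cases}
(P',P,n_{j-1},n_{j+1},y_{j-1})&\text{if }P'n_{j-1}\geq Pn_{j+1},\\
(P,P',n_{j+1},n_{j-1},y_{j+1})&\text{otherwise,}
\end{cases}
\]
and $\alpha=(n^2\beta^*-\mu^2\beta)/d\geq0$. Then $\mu+\mu^*=\nu$, $\mu\mu^*=n^2-d$ and $h>0$.

There remains the case of non-generic coordinates with slope between $N-2$ and $N-1$. Here we take for $G$ the graph $x\tau=R(x)$, which is $G_1$ in generic coordinates, and use the first line above with $j=1$. Then $\mu=1$, $h>-1/d$ and $\alpha=NP-\delta>2e$.

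Let $g=C\cdot G$ on $X$. By Lemmas \ref{standard} and \ref{cluster}, $g\geq1$. For $G=G_j$, \eqref{mixed} gives $dg=\mu\beta-nb$. Eliminating $b$ from \eqref{first}, we get in all cases
\begin{equation}\label{state}
n^2s=\alpha\beta+2M\beta g-dg^2,\qquad n^2\lambda=\alpha+\beta+\nu g,\qquad (K+\Delta)^2=h-\Lambda/n^2,
\end{equation}
with $M=\mu$ and $\Lambda=0$. We write $k=\alpha/e$ and $l=\beta/e$. These are integers, and $l\geq2$.

Suppose $k\leq1$. Then $C$ and $G$ do not have the same slope: otherwise $k=\mu=1$, and the slope would be the integer $N-1$. So $C$ and $G$ meet only in $S$. By \eqref{mixed} and \eqref{J}, as functions on $S\setminus G$,
\[
\deg y^n=\alpha,\qquad \deg w=(\alpha+\beta)/n^2 ,
\]
and $y^n$ has a pole of order $M$ along $G$.

\medskip\noindent\emph{The reduction step.}
Assume $k=1$ and $e\geq2$. Then $y^{-n}$ is a local equation of the boundary at $o$, and $m=(l+1)/n$ is an integer, being the pole order of $w^n$ along it. The $\mmu_n$-cover is totally ramified there, so the unit $w/y^m$ is invariant. It is a torus character, hence a local coordinate along the boundary. It vanishes along $G$: for $G_j$, the pole order of $w$ is $(\mu+\mu^*)/n^2$, and $\mu^*<l\mu$.

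Subtract from $w$ suitable multiples of the $y^i$ with $0<i\leq m$ and $i\equiv m$ modulo $n$. We obtain $w'$ such that either $p=\ord(w'/y^m)$ is not divisible by $e$, or $\deg w'\leq0$. Put $z'=(w'^n-1)/y$. Then $(z',y,w')$ is a new system of coordinates of the same kind.

The function $Z=z'^n$ is an $\A^1$-fibration $S\to\PP^1$ with fiber $lM\,G$ at infinity. Its fiber over $0$ is $n$ times a line, and its other finite fibers are lines. By Lemma \ref{standard}, $C$ meets all these fibers. In particular $w'\neq0$ on $C$. After the blow-up of exponent $p$, \eqref{state} holds with
\[
(\alpha,\beta,M,\Lambda)\quad\text{replaced by}\quad(le-n^2p,\ e,\ lM,\ \Lambda+n^2p/e).
\]
If the new $\alpha$ is non-negative, the new coordinates have all the properties used above. Indeed the new exceptional curve is toric, and $w'^{\,n^2}$ has pole order $lM+M\leq2lM$ along $G$. So we repeat the step as long as $k=1$ and $e\geq2$.

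Let $r$ be the number of steps, and let $e_i,k_i,l_i$ be the successive values of $e,k,l$, starting from $i=1$. Then $M=\mu l_1\cdots l_r$, the product $M\beta$ does not change, and for $r\geq1$
\begin{equation}\label{Lambda}
\Lambda=\sum_{i=1}^rl_i-\sum_{i=2}^r1/l_i-\alpha/\beta .
\end{equation}
At every stage there are integers $p,q$ with
\begin{equation}\label{lattice}
\alpha=q\beta-n^2p,\qquad \gcd(\beta,p)=e,\qquad q\equiv-1\pmod n .
\end{equation}
Initially $p=\pm\delta$ and $q=(n^2-\mu^2)/d$. After step $i$ we have $q=l_i$.

Suppose that the process ends with $\alpha<0$, and put $\rho=\min(-\alpha,\beta)$. Then $\ord Z\geq\rho$, with equality unless $\alpha=-\beta$. The function $Z$ has $Mg$ poles on $C$, so
\begin{equation}\label{sigma}
\sigma:=Mg-\rho\geq n,\qquad\text{and } n\mid\sigma\text{ if }\alpha\neq-\beta .
\end{equation}
If $\alpha\leq-\beta$, we use unless stated otherwise the \emph{truncated values} $\alpha=-\beta$ and $e=\beta$, with $\Lambda$ given by \eqref{Lambda}. The inequalities $T>0$ and $Q<eT$ remain valid for these values, because in \eqref{step} the quantity $eT_+-Q_+$ does not depend on $p$. For $n=1$ they come from an actual blow-up. Thus we always have $e\leq\rho=-\alpha\leq\beta$ when $\alpha<0$, and $\Lambda\leq M/\mu+1$.

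\subsection{The case $G=F$}
Here $g=u\leq P/2$ and $P=M\beta$. With $\theta=\delta/P-\delta/P'>0$, \eqref{state} reads
\begin{equation}\label{QF}
Q=(\alpha-1)(\beta-1)+2g(P-g)-Ng(g-1),\qquad T=\alpha+\beta+2-\theta+\Lambda-N(g-1).
\end{equation}

\begin{lem}\label{F2}
The lines with $G=F$ and $g\geq2$ form a bounded family.
\end{lem}

\begin{proof}
As $T>0$ initially, it suffices to bound $P$ and $\delta$. From $Q<eT$ and $T>0$ we get at every stage
\begin{equation}\label{noN}
(\alpha-1)(\beta-1)+2g(P-g)<\max(e,g)\,(\alpha+\beta+2+\Lambda).
\end{equation}
If $g>e_1$, this reads $(P-g-1)(\delta-1)+g(P-2g-3)<0$. So $\delta\leq6$ and $P\leq2g+2$. For large $g$, $T>0$ forces $N\leq2$. If $N\leq1$, then $Q\geq g^2$ while $eT=O(g)$. If $N=2$, then $Q\geq2g$ while $eT=O(1)$. So $g$ is bounded.

Otherwise we run the reduction, stopping also as soon as $e<g$. Then $g\leq\beta$ at the end. There are three cases.

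If $\alpha>0$ and $e\geq g$, then $k,l\geq2$ are coprime, and \eqref{noN} gives
\[
(kl-k-l)e-k-l+4Ml<M+2+7/e .
\]
This bounds $k,l,M,e$.

If $\alpha>0$ and $e<g$, then $r\geq1$, $\alpha<M\beta$ and $\Lambda\leq M$. The number $(\alpha-1)(\beta-1)-g\alpha$ is at least $-\beta$ if $g<\beta$, and at least $-(M+1)g$ if $g=\beta$. So \eqref{noN} gives $(2M-\frac72)\beta<2M+3$. This bounds $M$ and $\beta$, as both are at least $2$.

If $\alpha<0$, let $\eta=\max(\rho,g)\leq\min(\beta,Mg-1)$. Then \eqref{noN} gives
\[
\eta(2Mg-\eta-M-4)+(\beta-\eta)<2g^2-2 .
\]
The first term is concave in $\eta\in[g,Mg-1]$. Evaluating it at the endpoints gives $M\leq3$ and $g\leq5$. Then $\beta$ is bounded.
\end{proof}

\begin{lem}\label{F1}
There is no non-standard line with $G=F$ and $g=1$.
\end{lem}

\begin{proof}
By \eqref{QF} and \eqref{sigma}, $Q>0$. So $e\geq2$.

If $\alpha>0$, then $Q<eT$ reads $(kl-k-l)e-k-l+2Ml<2-\theta+\Lambda+1/e$, with $k,l\geq2$ coprime. The only solution is $r=0$, $(k,l,e)=(3,2,2)$. Then $Q=p=21$ and $T=12-\theta$ with $\theta\geq9/8$. This contradicts Lemma \ref{improved}.

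So $\alpha<0$, $M=\rho+\sigma$, $Q=(\rho+2\sigma-1)\beta+\rho-1$ and $T<\beta+\sigma+3$. If $e<\rho$, then $\rho\geq2e$ and $\beta\geq3e$, which gives $Q>eT$. Hence $e=\rho$ and $\beta=l\rho$.

The function $Z$ and the preceding coordinate $Y=y$ generate $\mathcal{O}(S\setminus F)$. Parametrize $C\setminus F$ by $t\in\C^*$, with the place at infinity of $C$ at $t=0$. Then $Z$ is a polynomial of degree $M$ divisible by $t^\rho$. The function $Y$ has poles of order $\beta$ at $0$ and $M/l_r$ at $\infty$.

Suppose $\sigma=1$. Then $Z$ has a zero of order exactly $\rho$ at $0$, and one other zero. So $t\mapsto(Z,Z^lY)$ is an injective polynomial map $\A^1\to\A^2$. Neither of its degrees $M$ and $lM+M/l_r$ divides the other. By \cite{AM,Su,LZ} its image is equivalent to a monomial curve, and by Jung's theorem that curve has these same two degrees. Its cusp has multiplicity $M$ and can only be at $t=0$. This contradicts $\ord Z=M-1$.

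So $\sigma\geq2$. By \eqref{Lambda}, $Q<eT$ implies
\[
(2\sigma-1)l+1-\frac1\rho<\sigma+2+\frac1l-\Big(M-\sum_{i=1}^r l_i\Big)-\sum_{i=2}^r\frac1{l_i}.
\]
Hence $l=1$, $\sigma\in\{2,3\}$, and either $r=1$ or $\rho=\sigma=2$. The function $ZY$ is a local coordinate along the boundary. By the last assertion of Lemma \ref{BMY}, the characteristic exponent satisfies
\begin{equation}\label{pbig}
(\rho-1)p>2Q-\rho T>\rho^2+3(\sigma-1)\rho-2,\qquad\text{so}\quad p>\rho+\sigma+2 .
\end{equation}
Now $\ord(ZY)<\sigma<p$, so $\ord(ZY)$ is a multiple of $\rho$. Thus $\ord Z=\rho$, except possibly when $(\rho,\sigma)=(2,3)$.

\emph{Case $\rho>\sigma$.} For suitable constants, $ZY-c_0-c_1Z$ has order at least $\min(p,2\rho)$, and it has degree $\rho+\sigma+1$ in $t$. So $\rho=\sigma+1$, and this polynomial is a multiple of $t^{2\rho}$. Subtracting a multiple of $Z^2$ gives $p\leq2\rho+\sigma$. This contradicts \eqref{pbig}.

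\emph{Case $\sigma=3$, $\rho\in\{2,3\}$.} Here $(Q,p,T)=(15,15,8-\theta)$ with $\theta\geq2/35$, or $(26,13,9-\theta)$. Both contradict Lemma \ref{improved}.

\emph{Case $\rho=\sigma=2$.} Here $p=Q=11$. We may write $Z=t^2(1+at+t^2)$ and $Y=\sum_{i=-2}^2c_it^i$ with $c_{-2}=1$. Let $t\mapsto t'$ be the local involution preserving $Z$. Then $Y(t)-Y(t')$ has order exactly $9$, so $a\neq0$. Put $\epsilon=t+t'$, which has order $2$, and $\Psi=\epsilon/(tt')$. The equation $Z(t)=Z(t')$ and the condition on $Y$ become
\[
\Psi=\frac{a+2\epsilon}{1+a\epsilon+\epsilon^2},\qquad \Psi^2+c_{-1}\Psi=c_1\epsilon+c_2\epsilon^2+O(\epsilon^5).
\]
So $c_{-1}=-a$, and the coefficients of $\epsilon^3$ and $\epsilon^4$ give
\[
3a^4-14a^2+14=0,\qquad 2a^6-5a^4-6a^2+8=0 .
\]
As a polynomial in $a^2$, the first is irreducible over $\mathbb{Q}$. By Gauss's lemma it does not divide the second. So there is no solution.
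\end{proof}

\subsection{The case $G=G_j$}
Since $2u>P\geq2e_1$, we have $b>Ne_1$. Therefore
\begin{equation}\label{bpos}
M\beta-dg=nb>\nu e .
\end{equation}
If $\alpha\geq0$, this gives $Q>0$, so $e\geq2$. Put $\Theta=(4-h)n^2+\Lambda\leq5n^2+M/\mu+1$.

If the reduction ends with $\alpha>0$, then $k,l\geq2$, and $Q<eT$ reads
\begin{equation}\label{pos}
(kl-k-l)e-k-l+g\Big(2Ml-\frac{dg}e-\nu-\frac\nu e\Big)+\frac{n^2}e<\Theta .
\end{equation}
Here $(kl-k-l)e-k-l\geq2kl-3k-3l\geq-4$. By \eqref{bpos} the bracket exceeds $Ml-\nu/e$. If $Ml-\nu/2\geq d$, then \eqref{pos} remains true with $g$ replaced by $1$. For $j\geq1$ it then implies
\begin{equation}\label{pos1}
2kl-3k-3l+2Ml-\nu-d/2<\Theta .
\end{equation}

If the reduction ends with $\alpha<0$, put $\eta=\min(\beta,Mg)\geq\rho\geq e$. As $(\eta-\rho)(\eta-e-1)\geq0$, the inequality $Q<eT$ implies
\begin{equation}\label{neg}
\eta(2Mg-\eta)-dg^2+(\beta-\eta)(2\sigma-1)<(e+1)\nu g+e\Theta .
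\end{equation}
Moreover $\eta\geq2$ and $dg/M\leq\eta\leq Mg$. Hence
\begin{equation}\label{neg1}
\eta(2Mg-\eta)-dg^2\geq\eta g(M-d/M),\qquad\text{and so}\quad g\big(M-d/M-\tfrac32\nu\big)<\Theta .
\end{equation}

We also use the integer $a=(\mu\beta-\mu^*\beta^*)/(de)$, computed at the initial stage. It is non-negative in generic coordinates, positive if $k_1\leq1$, and satisfies
\begin{equation}\label{aa}
\mu l_1=n^2a+\mu^*k_1,\qquad\text{hence}\quad \mu\mid na+Nk_1 .
\end{equation}

\begin{lem}\label{fixed}
A family on which $d$, $n$ and $M$ are bounded is bounded. So is the family of lines for which the reduction ends with $\alpha=0$.
\end{lem}

\begin{proof}
For the first assertion it suffices to bound the final $\alpha$ and $\beta$.

Let $\alpha>0$. Then \eqref{pos} bounds $l$. Its bracket can be negative only if $e<\nu$, and then $g$ is bounded by \eqref{bpos}. So \eqref{pos} bounds $k$ and $e$, unless $k=l=2$. In that case \eqref{lattice} makes $2(q-1)$ an odd multiple of $n^2$. Together with $q\equiv-1$ modulo $n$, this forces $n=2$ and $q\equiv3$ modulo $4$. But $n=2$ occurs only for $d=3$. There the initial $q$ is $1$, and successive values of $q$ are inverse to each other modulo $n^2$.

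Let $\alpha<0$. By \eqref{aa}, $(M-\mu)(M-\mu^*)>n^2$, that is, $M-d/M-\nu>0$. By \eqref{neg} and \eqref{neg1},
\[
g(M-d/M-\nu)<\Theta+\nu g/\eta\leq\Theta+\nu M/d .
\]
So $g$ is bounded. Then so are $\eta$ and $e$, and by \eqref{neg} also $\beta$.

Let $\alpha=0$. Then $n,M\geq2$, and $\beta=n^2e$ by \eqref{lattice}. The current function $y^n$ is an $\A^1$-fibration, and it tends to some $c\neq0$ along $C$. Blow up with $\zeta=y^n-c$ and exponent $\rho=\min(\ord\zeta,e)$. Since $C$ meets the fiber over $c$, we have $\rho<Mg$. Now \eqref{state} holds with $(n,\alpha,\beta,d,\nu,\Lambda)$ replaced by
\[
(1,\ -\rho,\ e,\ d/n^2,\ \nu/n^2,\ \Lambda/n^2+\rho/e).
\]
So \eqref{neg} and \eqref{neg1} hold with these substitutions. As $d,\nu<n^2$, they bound $M$, hence $n$ and $d$. The argument for $\alpha<0$ then bounds $g$ and $e$.
\end{proof}

In the next three proofs we consider a sequence of lines which has no bounded subsequence, and we pass to subsequences freely.

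\begin{lem}\label{two}
Outside a bounded family we have $r=1$, $\alpha<0$, and one of the following:
\[
\text{\rm (I)}\ \ j=1,\ \mu=1;\qquad\qquad \text{\rm (II)}\ \ d=4,\ \mu=n+2,\ l_1=n-1 .
\]
\end{lem}

\begin{proof}
\emph{Case $j=0$.} Here $n=1$, $\nu=N$ and $M=(N+1)M'$, with $M'\geq2$ if $\alpha<0$. Either of \eqref{pos} and \eqref{neg1} bounds $N$ and $M'$, and Lemma \ref{fixed} applies.

\emph{Case $j=1$, $\mu=1$.} Here $n=d-1$, $\nu<n^2$ and $l_1=P'/e_1\geq2d(N-2)$. If $\alpha>0$, then \eqref{pos1} gives $3\max(l_1,M)\leq5n^2+O(n)$, which bounds $n$ and $M$. If $\alpha<0$ and $r\geq2$, then $\Lambda\leq M/2+3$, so \eqref{neg1} gives $M=O(n^2)$. But $l_1>n^2$ by \eqref{aa}, and $l_2\geq n-1$ by \eqref{lattice}. So again $n$ and $M$ are bounded. This leaves (I).

\emph{Case $j\geq1$, $\mu\geq2$.} We have $Ml=O(n^2)$ if $\alpha>0$, and $M=O(n^2)$ if $\alpha<0$. As $d\leq n+1$, Lemma \ref{fixed} allows us to assume $n\to\infty$. Then $\mu\to\infty$. If $\alpha$ is positive after a first step, then $l_1l_2>n^2$, which contradicts these bounds. So either $r=0$ and $\alpha>0$, or $r=1$ and $\alpha<0$. In both cases $\mu l_1=O(n^2)$, so $a$ is bounded.

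If $j=1$, then $\mu=n^2-n-1$ and $l_1$ is bounded. So $k_1=(l_1-a)n^2-(n+1)l_1$ is at least $(1-o(1))n^2$, and $r=0$. Now \eqref{pos1} gives $4l-4\leq4-h+o(1)$. Hence $l=2$ and $h\to0$. But $l=2$ means that the slope is $N-\frac32$, so $h\to\frac12$.

Let $j\geq2$, so that $\nu+d=o(n^2)$. If $a=0$, then $(k,l)=(\mu,\mu^*)$, and \eqref{pos} gives $(1-o(1))e+2+1/e\leq4+o(1)$. This is false for $e\geq2$. So $a\geq1$.

We claim that $k_1$ is bounded. This is clear if $r=1$. If $r=0$, then \eqref{pos} bounds $g$. Since $\lambda$ is a positive integer, \eqref{state} gives $(k+l)e\geq(1-o(1))n^2$. Since $l\geq n^2/\mu\to\infty$, \eqref{pos} then bounds $k$.

So we may take $a$ and $k_1$ constant, with $\mu\mid na+Nk_1$. Suppose $N\to\infty$. If $\mu=n_{j+1}$, then $0<na+Nk_1<\mu$, which is impossible. If $\mu=n_{j-1}$, then $\mu\mid Nk_1-n_{j-2}a$. For $j=2$ this says that $N+1$ divides $k_1+a$. For $j\geq3$ it forces $Nk_1=n_{j-2}a$, so $N\mid a$. Both are impossible.

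Thus $N$ is constant. The integer $(na+Nk_1)/\mu$ tends to $a\varphi^{\pm1}$. So $N=2$, $\mu=n+2$ and $k_1=a$. Then $P/e_1=(n-1)a$ and $\delta/e_1=a$, so $a=1$. This is (II).
\end{proof}

In cases (I) and (II), suppose that $\omega=-\deg w'\geq0$. The function $w'^n$ has $m\mu g$ poles on $C$, where $m=(l_1+1)/n$. If $f$ is the number of zeros of $w'$ on $C$, then
\begin{equation}\label{omega}
\omega=m\mu g/n-f .
\end{equation}
The untruncated reduction step has exponent $m\beta/n+\omega$, and it leads to $\alpha=-\beta-n^2\omega$.

\begin{lem}\label{caseI}
The lines of type \textup{(I)} form a bounded family.
\end{lem}

\begin{proof}
Put $k_0=P/e_1\geq2$. Then
\[
M=n^2k_0-n-1,\qquad m=nk_0-1,\qquad \beta=nv-g,\qquad h>2-1/k_0-1/n .
\]
By \eqref{neg1}, $g$ is bounded. By Lemma \ref{fixed}, either $n\to\infty$, or $n$ is constant and $k_0\to\infty$. In the second case \eqref{neg} and \eqref{neg1} give $g=1$ and $\eta/e\to1$.

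\smallskip\emph{Step 1: $\deg w'>0$.} Then $\rho<\beta$, and $l\equiv(1-n)\rho/e$ modulo $n^2$ by \eqref{lattice}. If $n\to\infty$, then \eqref{neg} and \eqref{sigma} bound $\eta/e$, hence $\rho/e$, and they give $l=O(n)$. This contradicts the congruence.

If $n$ is constant, then $\rho=e$, $\eta=M=e+\sigma$ and $l\geq n^2-n+1$. In the limit, \eqref{neg} gives
\[
\sigma+(l-1)(2\sigma-1)\leq3n^2+1 .
\]
So $n=\sigma=2$ and $l=3$. Then $e=4k_0-5$, $4Q=3e^2+10e-1$ and $4T=3e+O(1)$. Blow up with the characteristic exponent $p$. By Lemma \ref{BMY}, $T_+$ is bounded, so the odd number $4p-3e$ is bounded. Hence $e_+$ and $Q_+$ are bounded. As $4Q=(e-1)(3e+13)+12$, this forces $4p=3e+13$. That is impossible, since $e\equiv3$ modulo $4$.

\smallskip\emph{Step 2: $\deg w'\leq0$.} Put $v'=(Mg-\beta)/n=mg-v\geq1$ and $D=v-k_0g+f$. By \eqref{omega}, $f<k_0g$, and the untruncated step has exponent $k_0\beta-D$. After this step,
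\[
e=\gcd(\beta,D),\qquad Q=vv'-(k_0g+1)(g-1)+(\beta-1)f,\qquad T<f+\tfrac72+k_0g/\beta .
\]
Hence
\begin{equation}\label{vv}
vv'+(\beta-e)f<\tfrac72e+O(k_0),\qquad\text{and}\quad e\mid\beta-nD=v+v'-nf .
\end{equation}

Let $n$ be constant. Then \eqref{neg}, applied to the truncated values, bounds $v'$. So $v\sim nk_0$ and $0<D<\beta$. Thus $e\leq\beta/2$, and \eqref{vv} bounds $f$. Now $e$ divides $n(v+v'-nf)-\beta=nv'+1-n^2f$, which is nonzero and bounded. So $eT$ is bounded while $Q\to\infty$, a contradiction.

Let $n\to\infty$. Then $k_0=o(vv')$, because $v+v'=mg$. If $D\neq0$, then $e\leq v+k_0g$, and \eqref{vv} gives first $v'\leq3$ and then $f=0$. So $e$ divides $v'+k_0g=O(k_0)$, which contradicts \eqref{vv}.

If $D=0$, then $e=\beta<nv$ and $v'\geq(n-2)k_0g$. So \eqref{vv} gives $g=1$ and $k_0\leq3$. The function $w'y$ is a local coordinate along the new boundary curve, and it has $k_0$ poles on $C$. It defines a blow-up of exponent $p\leq k_0$, after which
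\[
Q_+=(k_0+f-p)(\beta-1)+2k_0-v(v+1).
\]
This number is bounded, since $e_+$ and $T_+$ are. As $\beta\to\infty$, we get $p=k_0$ and $f=0$. Then $v=k_0$ and $Q_+<0$, a contradiction.
\end{proof}

\begin{lem}\label{caseII}
Outside a bounded family, a line of type \textup{(II)} is equivalent to $\Gamma_j$.
\end{lem}

\begin{proof}
We have $M=n^2+n-2$, $\nu=2n$ and $m=1$. We may assume $n\to\infty$. By \eqref{neg} and \eqref{neg1},
\begin{equation}\label{four}
\frac{\eta g}e+\frac{(\beta-\eta)(2\sigma-1)}{en^2}\leq4+o(1).
\end{equation}

Suppose $\deg w'>0$. Then $\rho/e\leq4$ and $l=O(n)$. By \eqref{lattice}, $l=(n+1)\rho/e$, and the gcd condition there gives $\rho=e$. Now \eqref{four} gives $g+2\sigma/n\leq4$. So $\sigma=n$, $e=Mg-n$ and $g\leq2$. From \eqref{state},
\[
Q=(n+3)(e-1)+2\quad(g=1),\qquad Q=(2n+5)(e-1)-2n-4\quad(g=2),
\]
and $T=ng+O(1)$. For the characteristic exponent, Lemma \ref{BMY} gives $T_+=O(1)$. Hence $p=O(n)$ and $Q_+=O(n)$. So $g=1$, $p=n+3$ and $Q_+=2$. But $e_+=\gcd(n^2-2,n+3)$ is $1$ or $7$, and both values contradict Lemma \ref{BMY}.

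So $\deg w'\leq0$. Let $\lambda_1\geq1$ be the initial value of $\lambda$, so that $\beta=n\lambda_1-2g$. Put $v'=(Mg-\beta)/n=(n+1)g-\lambda_1\geq1$. By \eqref{four} and \eqref{omega}, $g$ and $f$ are bounded, and the untruncated step has exponent $p=\lambda_1+g-f$. After this step, $T$ is bounded, $e\leq p=o(\beta)$, and
\[
Q=\lambda_1(v'-g)-(2g+1)(g-1)+(\beta-1)f .
\]
So $Q<eT$ forces $f=0$. Then $e$ divides $np-\beta-p=v'$, and therefore $0\leq Q=O(\min(\lambda_1,v'))$. As $\lambda_1+v'\to\infty$, we get $v'=g$, and then $g=1$.

Choose the parameter $t$ of $C$ so that $y_j=t$. Since $f=0$ and $v'=1$, we can scale $t$ so that $w'^n=t^{-n-2}$ and the only zero of $z'$ is at $t=1$. From $yz'=w'^n-1$ we get, in homogeneous coordinates, $y_{j+1}=c\,[n+2]$ for some $c\in\C^*$. The difference $w-w'$ is a constant multiple of $y$, and the homogeneous coordinate $w$ is a polynomial in $t$. Hence $w=-[n+1]$, up to the action of $\mmu_n\subset\Gm$. Finally $t$ divides $w^{n+2}-y_{j+1}^2$, so $c^2=-1$. The action of $\mmu_2^2$ exchanges the two signs of $c$. So $C$ is equivalent to $\Gamma_j$.
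\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $C$ be a line satisfying none of a), b) and c), with coordinates normalized as at the beginning of this section. If $P\geq2u$, then $C$ lies in a bounded family by Lemmas \ref{F2} and \ref{F1}. If $P<2u$, the same follows from Lemma \ref{small} or from Lemmas \ref{fixed}--\ref{caseII}. So $d$, $P$ and $\delta$ are bounded by an absolute constant. The functions $x$ and $\tau$ restrict to $C$ as rational functions of degrees $P$ and $u+\delta\leq P+\delta$. This is d). \qed

\begin{thebibliography}{99}
\bibitem{AM} S. S. Abhyankar and T. T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.
\bibitem{BvS} J. Blanc and I. van Santen, \emph{Embeddings of affine spaces into quadrics}, Trans. Amer. Math. Soc. 371 (2019), 8429--8465.
\bibitem{DG} V. I. Danilov and M. H. Gizatullin, \emph{Automorphisms of affine surfaces, II}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 54--103.
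\bibitem{DD} J. Decaup and A. Dubouloz, \emph{Affine lines in the complement of a smooth plane conic}, arXiv:1611.03248.
\bibitem{Du} A. Dubouloz, \emph{Fibrations by affine lines on rational affine surfaces with irreducible boundaries}, arXiv preprint, 2022.
\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.
\bibitem{GMMR} R. V. Gurjar, K. Masuda, M. Miyanishi and P. Russell, \emph{Affine lines on affine surfaces and the Makar-Limanov invariant}, Canad. J. Math. 60 (2008), 109--139.
\bibitem{HTU} P. Hacking, J. Tevelev and G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. 26 (2017), 279--345.
\bibitem{KK} T. Kishimoto and H. Kojima, \emph{Affine lines on $\mathbb{Q}$-homology planes with logarithmic Kodaira dimension $-\infty$}, Transform. Groups 11 (2006), 659--672.
\bibitem{KPR} M. Koras, K. Palka and P. Russell, \emph{The geometry of sporadic $\C^*$-embeddings into $\C^2$}, J. Algebra 456 (2016), 207--249.
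\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.
\bibitem{LZ} V. Ya. Lin and M. G. Zaidenberg, \emph{An irreducible simply connected algebraic curve in $\C^2$ is equivalent to a quasihomogeneous curve}, Soviet Math. Dokl. 28 (1983), 200--204.
\bibitem{MS} D. McDuff and K. Siegel, \emph{Singular algebraic curves and infinite symplectic staircases}, arXiv:2404.14702.
\bibitem{MP} R. Miranda and U. Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. 193 (1986), 537--558.
\bibitem{Mi} M. Miyanishi, \emph{Open Algebraic Surfaces}, CRM Monogr. Ser. 12, Amer. Math. Soc., 2001.
\bibitem{Or} S. Yu. Orevkov, \emph{On rational cuspidal curves I}, Math. Ann. 324 (2002), 657--673.
\bibitem{Pa} K. Palka, \emph{A new proof of the theorems of Lin--Zaidenberg and Abhyankar--Moh--Suzuki}, arXiv:1405.5391.
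\bibitem{Su} M. Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\C^2$}, J. Math. Soc. Japan 26 (1974), 241--257.
\bibitem{Za} M. Zaidenberg, \emph{Affine lines on $\mathbb{Q}$-homology planes and group actions}, Transform. Groups 11 (2006), 725--735.
\end{thebibliography}
\end{document}
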